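\documentclass{amsart}

\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{The local contact homologies of iterated orbits and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


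\setcounter{tocdepth}{1}

\begin{abstract}
Hryniewicz and Macarini showed that the local contact homology of the iterates of a closed Reeb orbit has bounded rank. We determine exactly which sequences of graded vector spaces occur, in every dimension and for every linearized flow having $1$ as a Floquet multiplier. For the other linearized flows we do the same unless one degenerate iterate is of minimum type and another is of maximum type. We also make the Gromoll-Meyer theorem quantitative, with no genericity assumption: on the cosphere bundle of a closed simply connected manifold whose rational cohomology needs two generators, the reciprocals of the periods of the simple closed orbits of any Reeb flow have infinite sum.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A variational principle counts each periodic orbit infinitely many times, once for every iterate. Multiplicity results therefore depend on knowing how much homology the iterates of a single orbit can carry. Gromoll and Meyer~\cite{GM2} proved that this amount is bounded for closed geodesics, and Shub and Sullivan~\cite{SS} proved the analogous fact for fixed point indices of $C^1$-maps. For fixed point indices the bound was later replaced by a complete answer. Chow, Mallet-Paret and Yorke~\cite{CMY} found the constraints on the sequence of indices, and Graff, Jezierski and Nowak-Przygodzki~\cite{GJN} showed that there are no others.

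For Reeb flows the bound is the main theorem of Hryniewicz and Macarini \cite[Theorem~1.1]{HM}: if all iterates of a closed orbit $\gamma$ are isolated, then there is a constant $B$ such that $\dim HC_l(\alpha,\gamma^k)<B$ for all $k$ and $l$. It builds on work of Ginzburg and G\"urel~\cite{GG}, and McLean~\cite{McL} obtained a version in symplectic homology. Ginzburg and G\"oren~\cite{GGo} then showed that the local Euler characteristics are periodic in $k$. The persistence theorem of Hein, Hryniewicz and Macarini~\cite{HHM} says that finitely many iterates determine the local contact homology of all the others.

These results give no relation among the finitely many remaining groups, and they do not say which groups occur. \c{C}ineli, Ginzburg and G\"urel~\cite[Section~2]{CGG} point out, for local symplectic homology, that it is not even known whether an iterate of a homologically invisible orbit can be visible. Our aim is to find all the relations for local contact homology.

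\subsection{Main result}

Let $\alpha$ be a contact form on a manifold $N^{2n-1}$, $n\geq2$, and let $\gamma$ be a simple closed Reeb orbit. Local contact homology has rational coefficients. We use its construction in~\cite{HHM}, which was designed to replace that of~\cite{HM} and needs no transversality hypothesis; see Section~\ref{preliminaries}.

We first extract some data from the linearized flow. Let $P\in Sp(2n-2)$ be the linearized return map, and let $\mu_k$ be the lower semicontinuous Conley-Zehnder index of $\gamma^k$, computed with a trivialization along $\gamma$. Put
\[
V_k=\ker(P^k-I),\qquad \nu_k=\dim V_k,\qquad \ep=(-1)^{\mu_2-\mu_1},\qquad \delta=(-1)^{\dim\ker(P+I)}.
\]
Write $\ep_k=1$ for odd $k$ and $\ep_k=\ep$ for even $k$. Let $D$ be the set of orders of the roots of unity in the spectrum of $P$. Let $\J$ be the set of least common multiples of subsets of $D$, with $\lcm\emptyset=1$. Since $\#D\leq n-1$ we have $\#\J\leq2^{n-1}$. Finally set
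\[
q=\lcm D,\qquad V=V_q,\qquad D(k)=\{d\in D: d\mid k\},\qquad m(k)=\lcm D(k).
\]
Then $V_k=V_{m(k)}\subset V$ for all $k$, and $m(k)=k$ for $k\in\J$.

A \emph{profile} is a family $p=(p_m)_{m\in\J}$ of polynomials with non-negative integer coefficients such that $\deg p_m\leq\nu_m$, and $p_1=1$ if $\nu_1=0$. Its dual is the profile $p_m^*(t)=t^{\nu_m}p_m(1/t)$. When the iterates of $\gamma$ are isolated, the profile of $\gamma$ is given by
\[
p_m(t)=\sum_i\dim HC_{i+\mu_m+n-3}(\alpha,\gamma^m)\,t^i.
\]

\begin{definition}\label{def:adm}
Consider the following conditions on a pair $(p,\ep)$, in which $a$ and $m$ range over $\J$.
\begin{itemize}
\item[(A1)] If $p_m(0)\neq0$, then $\ep_m=1$ and $p_a=1$ for all $a\mid m$.
\item[(A2)] Suppose that $\ep=-1$, $m$ is odd, $p_m=1$ and $\nu_{2m}=\nu_m+1$. If the coefficient of $t$ in $p_{2m}$ vanishes, then $p_{2a}=0$ for all $a\mid m$.
\end{itemize}
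We call $p$ \emph{admissible} if both $(p,\ep)$ and $(p^*,\ep\delta)$ satisfy (A1) and (A2). We call $p$ \emph{two-sided} if $p_a=1$ and $p_b=t^{\nu_b}$ for some $a,b\in\J$ with $\nu_a,\nu_b>0$.
\end{definition}

Condition (A2) is vacuous unless $\dim\ker(P+I)=1$. If $\ep=\delta=1$, admissibility says only that an iterate with homology in its lowest (highest) possible degree has rank one, and that its divisors inherit this property.

By a \emph{modification} of $\alpha$ along $\gamma$ we mean a smooth contact form on $N$ that has $\gamma$ as a closed orbit, with the same period and the same linearized flow. All our modifications can be taken arbitrarily $C^2$-close to $\alpha$ and equal to $\alpha$ outside any given neighborhood of $\gamma$.

\begin{theorem}\label{main}
Let $\gamma$ be a simple closed Reeb orbit of $\alpha$.
\begin{itemize}
\item[(a)] If $\gamma^q$ is isolated, then all iterates are isolated, the profile $p$ of $\gamma$ is admissible, and for every $k\geq1$
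\begin{equation}\label{eq:all}
\sum_i\dim HC_{i+\mu_k+n-3}(\alpha,\gamma^k)\,t^i=
\begin{cases}p_{m(k)}(t)&\text{if }\ep_k=\ep_{m(k)},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\item[(b)] Conversely, let $p$ be an admissible profile that is not two-sided. Then there is a modification of $\alpha$ along $\gamma$ for which all iterates of $\gamma$ are isolated and $\gamma$ has profile $p$.
\end{itemize}
\end{theorem}

If $\gamma$ is degenerate, that is, $\nu_1>0$, then no admissible profile is two-sided, since (A1) would give $1=p_1=t^{\nu_1}$. Two-sided profiles do not exist when $n=2$ either, since then $\#D\leq1$. Thus \emph{for degenerate orbits in every dimension, and for all orbits in dimension three, Theorem~\ref{main} is a complete list of the possible sequences $HC_*(\alpha,\gamma^k)$.} The isolation statement and formula~\eqref{eq:all} are, in substance, known from~\cite{GG,HHM}. What is new is the exact list of constraints, and above all part (b).

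By~\eqref{eq:all}, the best bound in~\cite[Theorem~1.1]{HM} is the largest coefficient of the profile. The next statement shows that nothing less than the whole profile controls this number.

\begin{corollary}\label{cor:free}
For every linearized flow, the ranks
\[
\dim HC_{i+\mu_m+n-3}(\alpha,\gamma^m),\qquad m\in\J,\quad 0<i<\nu_m,
\]
can be prescribed arbitrarily and independently. Moreover:
\begin{itemize}
\item[(i)] The total ranks $\dim HC_*(\alpha,\gamma^k)$ take at most $2^{n-1}$ non-zero values, and this number is attained for every $n$.
\item[(ii)] For all $n\geq3$, $m\geq2$ and $r\geq1$ there is a simple orbit with isolated iterates such that $HC_*(\alpha,\gamma^k)=0$ whenever $m\nmid k$, while $\dim HC_*(\alpha,\gamma^m)=r$.
\end{itemize}
\end{corollary}

Part (ii) answers, for local contact homology, the question from~\cite{CGG} mentioned above.

The proof of Theorem~\ref{main} has two steps. The first turns the problem into one about a single invariant function. It holds with no exceptions, the two-sided case included. Below, $C_*(g)$ denotes the critical groups of a germ $g$ at the origin, and a superscript $\pm1$ denotes the corresponding eigenspace of $P$.

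\begin{theorem}\label{model}
There is a smooth $P$-invariant germ $f:(V,0)\to\R$ with vanishing $2$-jet such that the following holds for every $k\geq1$. The orbit $\gamma^k$ is isolated if and only if $0$ is an isolated critical point of $f|_{V_k}$, and in this case
\begin{equation}\label{eq:model}
HC_{*+\mu_k+n-3}(\alpha,\gamma^k)\simeq C_*(f|_{V_k})^{\ep_k}.
\end{equation}
Conversely, every smooth $P$-invariant germ with vanishing $2$-jet arises in this way from a modification of $\alpha$ along $\gamma$.
\end{theorem}

The second step is the construction of invariant functions with prescribed critical groups on all the spaces $V_m$ at once. Its main ingredient is Lemma~\ref{adding}, which creates one class for one iterate $\gamma^m$, $m\in\J$, and changes nothing for the other elements of $\J$.

\subsection{Applications}

The bound of~\cite{HM,McL} yields infinitely many simple closed orbits when the global Betti numbers are unbounded \cite[Theorem~1.2 and Corollary~1.3]{HM}, but it gives no growth rate. By Corollary~\ref{cor:free}, the period and the linearized flow of an orbit put no limit on the homology that it carries. Hence a growth rate cannot be obtained by dividing Betti numbers by a local bound of this kind. We obtain one by counting the degrees that an orbit occupies.

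Denote by $T(\gamma)$ the period of $\gamma$, and by $\cN(T)$ the number of simple closed orbits of period at most $T$. Let $SH^{\leq a}_*(W)$ be the symplectic homology of a Liouville domain $W$, over any field, truncated at action $a$.

\begin{theorem}\label{growth}
Let $W^{2n}$ be a Liouville domain with $c_1(W)=0$. Suppose that there are $C>0$ and an increasing sequence of integers $l_i$ with bounded gaps such that $\dim SH_{l_i}^{\leq Cl_i}(W)\to\infty$. Then the Reeb flow on $\partial W$ satisfies
\begin{equation}\label{eq:growth}
\sum_{\gamma\ \mathrm{simple}}\frac1{T(\gamma)}=\infty
\qquad\text{and}\qquad
\cN(T)\geq\tfrac12\sqrt{\log T}\quad\text{for all large }T.
\end{equation}
In particular, $\limsup_{T\to\infty}\cN(T)(\log T)^{1+\eta}/T=\infty$ for every $\eta>0$.
\end{theorem}

\begin{corollary}\label{corGM}
Let $M$ be a closed simply connected manifold whose rational cohomology algebra is not generated by one class. Then~\eqref{eq:growth} holds on every fiberwise starshaped hypersurface in $T^*M$. In particular, for every Riemannian or Finsler metric on $M$, the reciprocals of the lengths of the prime closed geodesics have infinite sum.
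\end{corollary}

For bumpy metrics stronger estimates are due to Gromov~\cite{Gr} and to Ballmann and Ziller~\cite{BZ}. Without genericity, growth of order $T/\log T$ is known under different topological assumptions; see Hingston~\cite{Hi} and Fernandes and Pering~\cite{FP}. Under the hypothesis of Corollary~\ref{corGM} alone we know of no earlier growth estimate. The idea of measuring the degrees occupied by an orbit by the reciprocal of its mean index appears in the density theorem of Hingston and Rademacher~\cite{HR}; see also~\cite{COS}.

\vskip .2cm

\noindent {\bf Organization of the paper.} Section~\ref{preliminaries} recalls critical groups and local contact homology. Theorem~\ref{model} is proved in Section~\ref{sec:model}. Parts (a) and (b) of Theorem~\ref{main} are proved in Sections~\ref{sec:constraints} and~\ref{sec:prescribing}, respectively. Section~\ref{sec:appl}, which does not depend on the previous ones, contains the proofs of the applications. The appendix gives the estimate for loop space Betti numbers that is used there.

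\vskip .2cm

\noindent {\bf Note.} Two questions remain open. We do not have a numerical description of the two-sided profiles that occur; Remark~\ref{twosided} shows that they obey a further constraint. We also do not reach the bound $\cN(T)\geq cT/\log T$ in Corollary~\ref{corGM}.

\section{Preliminaries}\label{preliminaries}

\subsection{Critical groups}

Let $g$ be a smooth germ at the origin of a vector space of dimension $\nu$, with $g(0)=0$ and $dg(0)=0$. Assume that $g$ is invariant under a linear map $P$ of finite order. When $0$ is an isolated critical point, its critical groups are
\[
C_*(g)=H_*(\{g<0\}\cup\{0\},\{g<0\};\Q),
\]
computed in a small invariant ball. They carry an action of $P$. We use the following standard facts; see~\cite{GM1,Ch}, and~\cite{HHM} for the symmetric setting.
\begin{itemize}
\item[(C1)] $C_*(g)$ is finite dimensional and is supported in degrees $0,\dots,\nu$.
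\item[(C2)] $C_0(g)\neq0$ if and only if $0$ is a local minimum. In this case $C_*(g)=\Q$, in degree zero and with the trivial action.
\item[(C3)] $C_i(-g)\simeq C_{\nu-i}(g)^*\otimes\det$, equivariantly. This is Lefschetz duality for an invariant Gromoll-Meyer pair.
\item[(C4)] (Splitting and shifting.) Let $K$ be an invariant complement of the kernel $V$ of the Hessian. There is a unique germ $w:(V,0)\to(K,0)$ with $dg(v+w(v))|_K=0$, and it is equivariant. The \emph{reduced function} $\bar g(v)=g(v+w(v))$ is invariant and has vanishing $2$-jet. The origin is an isolated critical point of $g$ if and only if it is one of $\bar g$. In this case $C_*(g)\simeq C_{*-\dim K^-}(\bar g)\otimes\det K^-$ equivariantly, where $K^-$ is the negative space of the Hessian.
\end{itemize}
For an invariant metric, the gradient of $g$ is tangent to each space $\ker(P^k-I)$. Hence the critical points of the restriction of $g$ to such a space are critical points of $g$.

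\subsection{Local contact homology}\label{sec:lch}

By~\cite[Lemma~5.2]{HM}, the orbit $\gamma$ has a neighborhood $\R/\Z\times B$, with $B\subset\R^{2n-2}$ a ball, on which
\[
\alpha=H_t\,dt+\lambda_0,\qquad H_t(0)=T(\gamma),\qquad dH_t(0)=0.
\]
Here $\lambda_0$ is the standard radial primitive of the symplectic form. The return map is $\varphi^1$, where $\varphi^t$ is the Hamiltonian flow of $H$. Put $\Phi(t)=d\varphi^t(0)$, so that $P=\Phi(1)$.

Fix a large even integer $s$; how large depends only on $\Phi$. The germs $\psi_i=\varphi^{i/s}\circ(\varphi^{(i-1)/s})^{-1}$ have generating functions $F_i$ with $F_i(0)=0$:
\[
\psi_i(x,y)=(X,Y)\iff X-x=\partial_2F_i(x,Y),\quad y-Y=\partial_1F_i(x,Y).
\]
Let $E_k$ be the space of $ks$-periodic sequences $z_i=(x_i,y_i)\in\R^{2n-2}$. The discrete action is the germ at $0\in E_k$ given by
\[
\A_k(z)=\frac1k\sum_{i=1}^{ks}\big(x_i\cdot(y_{i+1}-y_i)+F_i(x_i,y_{i+1})\big).
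\]
It is invariant under the shift $(\sigma z)_i=z_{i+s}$. If $j\mid k$, then $E_j\subset E_k$ is the fixed space of $\sigma^j$, and the factor $1/k$ makes $\A_k|_{E_j}=\A_j$.

The critical points of $\A_k$ are the sequences with $z_{i+1}=\psi_i(z_i)$. Thus $\gamma^k$ is isolated if and only if $0$ is an isolated critical point. Likewise, $z\mapsto z_1$ identifies the kernel of the Hessian with $V_k$ and carries $\sigma$ to $P$. We use this identification to regard $V_k$ as a subspace of $E_k$. The Morse index of $\A_k$ is $i_k=\mu_k+(n-1)ks$; see~\cite{HHM,Maz}.

Following~\cite{HHM}, with the degree convention of~\cite{HM}, the local contact homology of an isolated iterate is the space of $\sigma$-invariant classes
\begin{equation}\label{eq:def}
HC_{*+n-3}(\alpha,\gamma^k)=C_{*+(n-1)ks}(\A_k)^{\sigma}.
\end{equation}
It is shown in~\cite{HHM} that this does not depend on the large even integer $s$. Its agreement with the construction of~\cite{HM}, whenever the latter is defined, is announced there. Our proofs use only~\eqref{eq:def}.

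\section{A common model for all iterates}\label{sec:model}

In this section we prove Theorem~\ref{model}. The direct statement is the reduction of Gromoll and Meyer, used as in~\cite{HHM}. The converse comes from a particular choice of complement in (C4).

\subsection{A projection onto the kernel}

The linear map $(x,y)\mapsto(x,Y)$, where $(X,Y)=d\psi_1(0)(x,y)$, is invertible. Put $\rho(z)=(x_1,y_2)$. Then $\rho$ is injective on $V\subset E_q$, so there is a linear map $\pi:\R^{2n-2}\to V$ with $\pi\rho(v)=v$ for $v\in V$. Define $\Pi:\bigcup_kE_k\to V$ by
\[
\Pi(z)=\frac1k\sum_{j=0}^{k-1}P^{-j}\pi\rho(\sigma^jz),
\]
where $k$ is any multiple of $q$ such that $z\in E_k$. Then $\Pi\sigma=P\Pi$ and $\Pi|_V=\mathrm{id}$. In particular $\Pi(E_k)=V_k$ for every $k$, and $K_k=E_k\cap\ker\Pi$ is an invariant complement of $V_k$ in $E_k$. These choices involve only $\Phi$ and $s$.

\subsection{From the orbit to the function}

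Let $w_k$ and $f_k:(V_k,0)\to\R$ be the map and the reduced function that (C4) associates to $\A_k$ and $K_k$. Suppose that $j\mid k$ and $v\in V_j$. By equivariance $w_k(v)\in K_j$, so uniqueness gives $w_k(v)=w_j(v)$. Therefore $f_k|_{V_j}=f_j$. Put $f=f_q$. Since $V_{kq}=V_q$, we get $f_k=f_{kq}|_{V_k}=f|_{V_k}$ for every $k$.

The determinant of $\sigma$ on the negative space of the Hessian of $\A_k$ is $(-1)^e$, where $e$ is the multiplicity of the eigenvalue $-1$. If $k$ is odd then $e=0$. If $k$ is even, the subspaces of the negative space fixed by $\sigma^2$ and by $\sigma$ have dimensions $i_2$ and $i_1$. Then $e=i_2-i_1\equiv\mu_2-\mu_1$ mod $2$, because $s$ is even. In both cases the determinant is $\ep_k$. Now (C4) and~\eqref{eq:def} give the statement about isolation and the isomorphism~\eqref{eq:model}.

\subsection{From the function to the orbit}

Let $f$ be any $P$-invariant germ on $V$ with vanishing $2$-jet. Denote by $F_i^0$ and $\A_k^0$ the quadratic parts of $F_i$ and $\A_k$. For $\lambda\in[0,1]$, the function $F_1^0+\lambda f\circ\pi$ generates a symplectic germ $\psi^\lambda$ with linear part $\psi^0=\Phi(1/s)$. Choose a smooth $\beta:[0,1]\to[0,1]$ with $\beta=0$ near $0$ and $\beta=1$ on $[1/s,1]$. The isotopy
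\[
\Phi(t)\circ(\psi^0)^{-1}\circ\psi^{\beta(t)},\qquad t\in[0,1],
\]
has linear part $\Phi(t)$. Let $H'$ be its Hamiltonian, normalized by $H'_t(0)=T(\gamma)$. Near $t=0$ and $t=1$ it equals the second order Taylor polynomial of $H_t$, so it extends to a smooth $1$-periodic Hamiltonian.

We have $H'-H=O(|z|^3)$. Cutting off this difference at a small radius, we obtain a $C^2$-small modification of $\alpha$ that equals $H'_t\,dt+\lambda_0$ near $\gamma$. Its generating functions are $F_1^0+f\circ\pi,F_2^0,\dots,F_s^0$, so its discrete action is
\[
\A'_q(z)=\A^0_q(z)+\frac1q\sum_{j=0}^{q-1}f(\pi\rho(\sigma^jz)).
\]
For $v\in V$ we have $\A^0_q(v)=0$, $d\A_q^0(v)=0$ and $\pi\rho(\sigma^jv)=P^jv$. Invariance of $f$ gives $df(P^jv)=df(v)P^{-j}$. Hence
\[
\A'_q(v)=f(v)\qquad\text{and}\qquad d\A'_q(v)=df(v)\circ\Pi.
\]
The last form vanishes on $K_q$. Thus $w_q=0$, and the reduced function of $\A_q'$ is exactly $f$. This proves Theorem~\ref{model}. \qed

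\section{Constraints on local contact homology}\label{sec:constraints}

In this section and the next, $\ep=\pm1$ is an arbitrary sign. Let $f$ be a $P$-invariant germ on $V$ with an isolated critical point at $0$ and $f(0)=0$. Then $0$ is also an isolated critical point of each $f|_{V_k}$. By (C1),
\[
p^f_m(t)=\sum_i\dim C_i(f|_{V_m})^{\ep_m}\,t^i,\qquad m\in\J,
\]
is a profile. The determinant of $P$ on $V_m$ is $1$ for odd $m$ and $\delta$ for even $m$. So (C3) gives
\begin{equation}\label{eq:dual}
(p^f)^*\ \text{ is the profile of $-f$ for the sign $\ep\delta$.}
\end{equation}

\begin{proposition}\label{necessary}
The profile $p^f$ is admissible.
\end{proposition}

\begin{proof}
By~\eqref{eq:dual} it suffices to check (A1) and (A2) for $(p^f,\ep)$.

If $p^f_m(0)\neq0$, then (C2) shows that $f|_{V_m}$ has a local minimum and that $\ep_m=1$. For $a\mid m$, the restriction $f|_{V_a}$ also has a local minimum, and $\ep_a=1$. Thus $p_a^f=1$, which is (A1).

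In the situation of (A2), $V_m$ is a hyperplane in $V_{2m}$, the map $P$ exchanges its two sides, and $f\geq0$ on $V_m$ near $0$. Suppose that $g=f|_{V_{2m}}$ does not have a local minimum at $0$. The set $\{g<0\}$ misses the hyperplane. Composing the boundary map with the count of points, signed according to their side, we get a functional
\[
\ell:C_1(g)\to H_0(\{g<0\})\to\Q,\qquad \ell\circ P=-\ell.
\]
By (C2) we have $C_0(g)=0$, so some path in $\{g<0\}\cup\{0\}$ joins $0$ to a point of $\{g<0\}$. On this path $\ell=\pm1$. Therefore $-1$ is an eigenvalue of $P$ on $C_1(g)$, and the coefficient of $t$ in $p^f_{2m}$ is not zero.

Consequently, if this coefficient vanishes, then $f|_{V_{2a}}$ has a local minimum for all $a\mid m$. Since $\ep_{2a}=-1$, we get $p^f_{2a}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take $f$ from Theorem~\ref{model}. If $\gamma^q$ is isolated then $0$ is an isolated critical point of $f$, so all iterates are isolated. The profile of $\gamma$ is $p^f$, which is admissible. Since $V_k=V_{m(k)}$, formula~\eqref{eq:all} follows from~\eqref{eq:model} when $\ep_k=\ep_{m(k)}$. Otherwise $\ep_k=-1$ and $m(k)$ is odd. Then $P$ has odd order on $V_k$, so $C_*(f|_{V_k})^{-1}=0$.
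\end{proof}

\section{Prescribing local contact homology}\label{sec:prescribing}

In view of Theorem~\ref{model}, part (b) of Theorem~\ref{main} is a consequence of the following statement.

\begin{proposition}\label{sufficient}
Every admissible profile that is not two-sided equals $p^f$ for some smooth $P$-invariant function $f$ on $V$ that is flat at $0$ and has no other critical point.
\end{proposition}

\subsection{Geometric set-up and notation}

We may assume $V\neq0$. Let $G$ be the group generated by $P|_V$, which has order $q$, and fix an invariant inner product. There is an orthogonal splitting $V=\bigoplus_{d\in D}U_d$, where the eigenvalues of $P$ on $U_d$ have order $d$. We have $V_m=\bigoplus_{d\in D(m)}U_d$, and only $U_1$ and $U_2$ can have odd dimension. The $G$-orbit of $v=\sum v_d$ has $\lcm\{d:v_d\neq0\}$ elements.

Let $S\subset V$ be the unit sphere, and write $L_m=L\cap V_m$ for any $L\subset S$. If $L$ is compact, invariant and semialgebraic, we define
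\[
p^L_m(t)=\sum_i\dim\widetilde H_{i-1}(L_m;\Q)^{\ep_m}\,t^i,
\]
with the convention $\widetilde H_{-1}(\emptyset)=\Q$. We say that $m$ is \emph{mixed} for $L$ if $\emptyset\neq L_m\neq S_m$.

Choose a unit vector $e_d\in U_d$ for each $d\in D$, lying in a $P$-invariant plane if $\dim U_d\geq2$. For $I\subset D$, let $\Theta_I\subset S$ be the spherical simplex with vertices $e_d$, $d\in I$. The map $\kappa(v)=\sum|v_d|e_d$ is a $G$-invariant retraction of $S$ onto $\Theta_D$. So for every subpolyhedron $Y\subset\Theta_D$ and every subgroup $G'\subset G$, the quotient $G'Y/G'$ is homeomorphic to $Y$. Hence
\begin{equation}\label{eq:quot}
\widetilde H_*(G'Y)^{G'}\simeq\widetilde H_*(Y).
\end{equation}

\begin{lemma}\label{smoothing}
Let $L\subset S$ be compact, invariant and semialgebraic. There is an invariant polynomial $g$ such that $0$ is a regular value of $g|_S$, the set $L^+=\{g\leq0\}\cap S$ contains $L$, and each inclusion $L_m\subset L_m^+$ is a homotopy equivalence. The function
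\[
f(v)=e^{-1/|v|^2}g(v/|v|)
\]
is smooth, invariant and flat at $0$. It has no other critical point, and $p^f=p^L$.
\end{lemma}

\begin{proof}
A closed semialgebraic set is the zero set of a semialgebraic $C^1$-function \cite[C.22]{DM}. Squaring and averaging, we get an invariant such function $h\geq0$ on $S$ with zero set $L$. It has finitely many critical values. Take $\eta>0$ so small that $(0,3\eta]$ contains none of them. By the triangulation of semialgebraic functions~\cite{Co}, we may also assume that each $L_m$ is a deformation retract of $\{h\leq\eta\}\cap S_m$.

Choose a smooth invariant vector field $\xi$ on $S$ with $dh(\xi)>0$ on $\{\eta\leq h\leq3\eta\}$. It is tangent to every $S_m$. Let $g$ be an invariant polynomial so $C^1$-close to $h-2\eta$ on $S$ that $|g-h+2\eta|<\eta$ on $S$ and $dg(\xi)>0$ on $\{\eta\leq h\leq3\eta\}$. Then $0$ is a regular value of $g|_S$ and of each $g|_{S_m}$. The flow of $-\xi$ retracts $L_m^+$ onto $\{h\leq\eta\}\cap S_m$. This proves the first assertion.

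Away from the origin, the radial derivative of $f$ vanishes only where $g(v/|v|)=0$, and there the tangential derivative does not vanish. The set $\{f<0\}\cap V_m$ is the punctured cone over $\{g<0\}\cap S_m\simeq L_m^+$, and it becomes contractible when the origin is added. Thus $C_i(f|_{V_m})\simeq\widetilde H_{i-1}(L_m)$ equivariantly.
\end{proof}

The sets $L$ and $L^+$ have the same mixed indices, because being empty and being the whole sphere are both detected by homology.

\subsection{Adding one class to one iterate}

A small sphere attached to $L$ inside $S_m$ would also contribute to every multiple of $m$. We cancel these contributions by joining the sphere to the orbit of a simplex in the normal directions.

\begin{lemma}\label{adding}
Let $L\subset S$ be compact, invariant and semialgebraic. Let $m\in\J$ be mixed for $L$, and let $0<i<\nu_m$. There is another such set $L'$ with
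\[
p^{L'}_m=p^L_m+t^i,\qquad p^{L'}_k=p^L_k\quad\text{for all }k\in\J\setminus\{m\},
\]
and every index that is mixed for $L$ is mixed for $L'$.
\end{lemma}

\begin{proof}
Replace $L$ by $L^+$. Since $\nu_m\geq2$, the sphere $S_m$ is connected. So $\partial L\cap S_m$ is a non-empty manifold of dimension $\nu_m-2$. For a proper divisor $a\in\J$ of $m$, the set $\partial L\cap S_a$ is empty or has the smaller dimension $\nu_a-2$. Thus some point $z\in\partial L\cap S_m$ has stabilizer exactly $G_m=\langle P^m\rangle$.

Let $B\subset S$ be a small closed geodesic ball with $B\cap L=\{z\}$, whose center $o$ lies on the outward normal geodesic at $z$. Then $o\in S_m$, and $B$ is $G_m$-invariant. We take $B$ so small that it is disjoint from its translates by $G\setminus G_m$, and that $L\cup GB$ contains no sphere $S_k$ which is not already contained in $L$. The first condition implies that $B\cap S_k=\emptyset$ unless $m\mid k$.

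Central projection, followed by a scaling, identifies $B$ with the unit ball of $V'\oplus V''$, where
\[
V'=V_m\cap o^\perp,\qquad V''=\bigoplus_{d\nmid m}U_d.
\]
This identification is semialgebraic and $G_m$-equivariant. For $m\mid k$, it takes $B\cap S_k$ to the unit ball of $V'\oplus(V''\cap V_k)$. Since $i\leq\dim V'$, there is a unit $(i-1)$-sphere $\Sigma\subset V'$ through $z$. Put
\[
D'=\begin{cases}\{d\in D: d\nmid m,\ d\text{ odd}\}&\text{if $\ep=-1$ and $m$ is odd,}\\ \{d\in D: d\nmid m\}&\text{otherwise,}\end{cases}
\]
and let $\Lambda=G_m\Theta_{D'}$, regarded as a subset of the unit sphere of $V''$. Let $Q\subset B$ be the join of $\Sigma$ and $\Lambda$ by straight segments, with $Q=\Sigma$ if $\Lambda=\emptyset$. Define $L'=L\cup GQ$. By the choice of $B$, mixed indices remain mixed.

Let $k\in\J$. If $m\nmid k$ then $L'_k=L_k$. If $m\mid k$, then $L'_k$ is obtained from $L_k$ by attaching the $m$ disjoint translates of $Q_k=\Sigma*\Lambda_k$, each at one point. Here $\Lambda_k=G_m\Theta_{D'\cap D(k)}$. Since $G_m$ fixes $\Sigma$ pointwise,
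\[
\widetilde H_j(L_k')\simeq\widetilde H_j(L_k)\oplus\operatorname{Ind}_{G_m}^G\widetilde H_{j-i}(\Lambda_k).
\]
The $\ep_k$-eigenspace of $P$ on the last summand is isomorphic to the $(\ep_k)^m$-eigenspace of $P^m$ on $\widetilde H_{j-i}(\Lambda_k)$. There are three cases.
\begin{itemize}
\item $k=m$. Then $\Lambda_k=\emptyset$ and $(\ep_k)^m=1$. We get one class, in degree $j=i-1$, which contributes $t^i$.
\item $k\neq m$ and $(\ep_k)^m=1$. Then $\ep=1$, or $m$ is even, or $k$ is odd. In each case $D'\cap D(k)=D(k)\setminus D(m)$, which is not empty. By~\eqref{eq:quot} the eigenspace is the reduced homology of a simplex, so it vanishes.
\item $(\ep_k)^m=-1$. Then $\ep=-1$ and $m$ is odd, so $D'$ consists of odd numbers. Thus $P^m$ has odd order on $\Lambda_k$, and the eigenspace vanishes.\qedhere
\end{itemize}
\end{proof}

\subsection{A smallest model}

\begin{lemma}\label{base}
Let $p$ be an admissible profile such that $\deg p_m<\nu_m$ whenever $\nu_m>0$. There is a compact invariant semialgebraic set $L\subset S$ with the following properties. For each $m\in\J$, the difference $p_m-p_m^L$ is a sum of monomials $t^i$ with $0<i<\nu_m$. If this difference is not zero, then $m$ is mixed for $L$.
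\end{lemma}

\begin{proof}
Let $\cZ=\{m\in\J:p_m=1\}$. If $m\notin\cZ$, then $\nu_m>0$, and $p_m(0)=0$ by (A1). If $\ep=-1$, then $\cZ$ consists of odd numbers.

If $\ep=1$ put $\cX=\emptyset$. If $\ep=-1$, let $\cX$ be the set of even $m\in\J$ such that
\begin{itemize}
\item[(i)] $m=2a$ with $a\in\cZ$ and $\nu_m=\nu_a+1$, or
\item[(ii)] $V_m=U_m$ and $\nu_m=2$.
\end{itemize}
Type (i) occurs only if $\dim U_2=1$, and then $D(m)=D(a)\cup\{2\}$. Type (ii) occurs only if $\dim U_2\neq1$. (We put $U_2=0$ if $2\notin D$.) Let $\cX_0$ consist of those $m\in\cX$ for which the coefficient of $t$ in $p_m$ is zero. For such $m$ we have $p_m=0$, by (A2) in type (i) and because $\deg p_m<2$ in type (ii). By (A1) and (A2), the set $\cZ\cup\cX_0$ is closed under taking divisors in $\J$. For type (ii), note that the only proper divisor is $1$, which lies in $\cZ$ because $\nu_1=0$.

Consider the families of subsets of $D$
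\begin{align*}
\cY&=\{I\neq\emptyset:\ \lcm I\notin\cZ\cup\cX_0\},\\
\cY'&=\{I\in\cY:\ \lcm I\notin\cX,\text{ and }2\notin I\text{ if }\dim U_2=1\}.
\end{align*}
Let $Y\supset Y'$ be the full subcomplexes of the barycentric subdivision of $\Theta_D$ spanned by the barycenters of the faces $\Theta_I$, with $I\in\cY$ and $I\in\cY'$ respectively. Then $Y_m$ is empty if $m\in\cZ\cup\cX_0$. Otherwise $Y_m$ is a cone with apex the barycenter of $\Theta_{D(m)}$.

\medskip

\noindent{\bf Case 1: $\ep=1$.} Take $L=GY$. By~\eqref{eq:quot}, $p_m^L=1$ for $m\in\cZ$ and $p_m^L=0$ for $m\notin\cZ$.

\medskip

\noindent{\bf Case 2: $\ep=-1$.} Let $u$ be the largest odd divisor of $q$. Consider the sum of the spaces $U_d$ with $d$ odd and of the chosen invariant planes through $e_d$ with $d$ even and $\dim U_d\geq2$. This space contains $GY'$. On it, $P^u$ is the identity on the summands with $d$ odd and a rotation of finite order on each plane. Thus $P^u$ is an element of a linear action of the circle $\T$ that is trivial on the former and rotates the latter. This action commutes with $G$ and preserves $\kappa$. Take
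\[
L=GY\cup\T GY'.
\]
For odd $m$ we have $L_m=GY_m$, and $p_m^L$ is as in Case 1.

Let $m$ be even. Since $P^u\in\T$ acts trivially on $\widetilde H_*(\T GY'_m)$ and $u$ is odd, $P$ does not have the eigenvalue $-1$ on this space. Applying $\kappa$ we see that $GY\cap\T GY'=GY'$. Therefore
\begin{equation}\label{eq:rel}
\widetilde H_*(L_m)^{-1}\simeq H_*(L_m,\T GY_m')^{-1}\simeq H_*(GY_m,GY_m')^{-1}\simeq H_*(Y_m,Y_m').
\end{equation}
To see the last isomorphism, note that every $I\in\cY\setminus\cY'$ contains an even number. So each simplex of $Y$ not in $Y'$ has an orbit of even length. It follows that $c\mapsto\sum_{j=0}^{q-1}(-1)^jP^jc$ maps the relative chain complex of $(Y_m,Y'_m)$ isomorphically onto the $(-1)$-eigenspace of that of $(GY_m,GY'_m)$.

If $m\in\cX$, the definition of $\cY'$ gives $Y'_m=\emptyset$. Suppose that $m\notin\cX$. Put $I_m=D(m)\setminus\{2\}$ if $\dim U_2=1$, and $I_m=D(m)$ otherwise. We claim that $I_m\in\cY'$. This is clear if $\dim U_2\neq1$, so assume $\dim U_2=1$. If $I_m$ contains an even number, then $\lcm I_m$ is even and is not of type (i), so it lies outside $\cZ\cup\cX$. If not, then $a=\lcm I_m$ is odd, $m=2a$ and $\nu_m=\nu_a+1$. Since $m\notin\cX$ we get $a\notin\cZ$, and in particular $I_m\neq\emptyset$. This proves the claim. Every member of $\cY'$ contained in $D(m)$ is contained in $I_m$, so $Y'_m$ is a cone.

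By~\eqref{eq:rel} we conclude that $p_m^L=t$ for $m\in\cX\setminus\cX_0$, and $p_m^L=0$ for all other even $m$.

\medskip

In both cases $p_m-p^L_m$ has the required form. Suppose that it is not zero. Then $\nu_m\geq2$ and $m\notin\cZ\cup\cX_0$, so $L_m\neq\emptyset$. It remains to check that $L_m\neq S_m$. If $1\in D$, then $-e_1\notin L$. If $1\notin D$, then $\nu_m\geq\max\{2,2\#D(m)-1\}>\#D(m)$, so
\[
\dim GY_m\leq\#D(m)-1<\dim S_m.
\]
The set $\T GY_m'$ adds something to $GY_m$ only if $\ep=-1$ and $m\notin\cX$ is even. Its dimension is then at most $\#I_m$, and $\nu_m\geq2\#I_m$. So its dimension is less than $\dim S_m$ unless $\#I_m=1$ and $\nu_m=2$. But in that case $m$ would be of type (ii).
\end{proof}

\subsection{Proofs of Proposition~\ref{sufficient} and Corollary~\ref{cor:free}}

\begin{proof}[Proof of Proposition~\ref{sufficient}]
By~\eqref{eq:dual} we may replace $(p,\ep)$ by $(p^*,\ep\delta)$. Since $p$ is not two-sided, we may thus assume that $p_m\neq t^{\nu_m}$ whenever $\nu_m>0$. By (A1) for $p^*$, this means that $\deg p_m<\nu_m$ whenever $\nu_m>0$. Start with the set given by Lemma~\ref{base}, and apply Lemma~\ref{adding} once for each monomial in each difference $p_m-p_m^L$. The result is a set with profile $p$, and Lemma~\ref{smoothing} provides $f$.
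\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Let $p$ be a profile in which each $p_m$ with $\nu_m>0$ is supported in degrees $0<i<\nu_m$. It is not two-sided. The hypotheses of (A1) and (A2), for $p$ or for $p^*$, can hold only when $m=1$ and $\nu_1=0$. Then the conclusions hold as well; in (A2) we have $\nu_2=1$, so $p_2=0$. Thus Theorem~\ref{main}(b) applies.

The upper bound in (i) follows from~\eqref{eq:all}. Every $P\in Sp(2n-2)$ is realized by a quadratic Hamiltonian in the model of \S~\ref{sec:lch}. For sharpness, let $P$ be a sum of $n-1$ plane rotations of distinct odd prime orders. Then $\#\J=2^{n-1}$, $p_1=1$, and all the other total ranks $p_m(1)$ are arbitrary. For (ii), let $P$ be the sum of the identity of $\R^{2n-4}$ and the rotation by $2\pi/m$. Then $\J=\{1,m\}$, and we take $p_1=0$ and $p_m=rt$.
\end{proof}

\begin{remark}\label{twosided}
Theorem~\ref{main}(b) fails for some two-sided profiles. Let $P$ be the sum of the rotations by $2\pi/3$ and $2\pi/5$, and suppose that $p^f_3=t^2$ and $p^f_5=1$. Then $f$ has a strict local maximum on $V_3$ and a local minimum on $V_5$. Near the origin there are inclusions
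\[
(V_3,V_3\setminus\{0\})\subset(\{f<0\}\cup\{0\},\{f<0\})\subset(V,V\setminus V_5)
\]
whose composition is an isomorphism on $H_2$. Hence $p^f_{15}$ contains $t^2$, although $p_{15}=0$ is admissible. In this example there is no further constraint, as one sees by applying Lemma~\ref{adding} to $L=S_3$.
\end{remark}

\section{Proofs of the applications}\label{sec:appl}

\subsection{Proof of Theorem~\ref{growth}}

If $\cN(T)$ is infinite for some $T$, there is nothing to prove. So we assume that $\cN(T)$ is always finite. Then every closed orbit is isolated among orbits of bounded period, and it has a local symplectic homology. Denote by $\Delta(\gamma)$ the mean index of a simple orbit $\gamma$. We use the following facts, on which the proof of~\cite[Theorem~1.1]{McL} is based; see also~\cite{GG} and~\cite[Section~2]{CGG}.
\begin{itemize}
\item[(S1)] For $l>n$ we have $\dim SH_l^{\leq a}(W)\leq\sum\dim SH_l(\gamma^k)$, where the sum is over simple orbits $\gamma$ and $k\geq1$ with $kT(\gamma)\leq a$.
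\item[(S2)] $SH_l(\gamma^k)=0$ unless $|l-k\Delta(\gamma)|\leq n$.
\item[(S3)] $B(\gamma):=\sup_k\dim SH_*(\gamma^k)$ is finite for each $\gamma$.
\end{itemize}
Call a simple orbit \emph{relevant} if $T(\gamma)\leq2C\Delta(\gamma)$. Put $c=n+\sup_i(l_{i+1}-l_i)$.

\begin{lemma}\label{covering}
For every $R>0$ there is $x_R>0$ such that each real number $x\geq x_R$ is within distance $c$ of $k\Delta(\gamma)$, for some $k\geq1$ and some relevant orbit with $\Delta(\gamma)\geq R$.
\end{lemma}

\begin{proof}
Suppose that $\gamma^k$ contributes to the sum in (S1) with $l\geq2n$ and $a=Cl$. Then $kT(\gamma)\leq Cl$ and $k\Delta(\gamma)\geq l/2$, so $\gamma$ is relevant. Relevant orbits with $\Delta(\gamma)<R$ have period less than $2CR$, so there are finitely many of them. By (S2) and (S3), the iterates of each one contribute at most $B(\gamma)(1+2n/\Delta(\gamma))$ in any degree. For large $i$, the dimension of $SH_{l_i}^{\leq Cl_i}(W)$ exceeds the sum of these numbers. So $|l_i-k\Delta(\gamma)|\leq n$ for some $k\geq1$ and some relevant orbit with $\Delta(\gamma)\geq R$. Every large $x$ is within distance $c-n$ of such an $l_i$.
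\end{proof}

Suppose that $\sum1/T(\gamma)$ converges. Then so does the sum of $1/\Delta(\gamma)$ over the relevant orbits. Choose $R$ such that the terms with $\Delta(\gamma)\geq R$ add up to less than $1/(4c)$. The points of $[0,X]$ within distance $c$ of a positive multiple of $\Delta(\gamma)$ have measure at most $2c(X+c)/\Delta(\gamma)$. Lemma~\ref{covering} then gives $X-x_R\leq(X+c)/2$ for all $X$, which is absurd. This proves the first part of~\eqref{eq:growth}. The assertion about the upper limit follows, since a bound $\cN(T)=O(T/(\log T)^{1+\eta})$ would make the series converge.

For the second part, fix $R>8c$. Given $X>R$, let $\Delta_1,\dots,\Delta_r$ be the mean indices of the relevant orbits with $R\leq\Delta(\gamma)\leq X$. Then $r\leq\cN(2CX)$. By Dirichlet's approximation theorem there is an integer $1\leq u\leq4^{r(r+1)}$ such that
\[
ux_R\equiv\theta_i\pmod{\Delta_i},\qquad|\theta_i|\leq4^{-r-1}\Delta_i,\qquad i=1,\dots,r.
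\]
Consider the $r+1$ points $y_j=4^jux_R+R/4$, $0\leq j\leq r$. Since $|4^j\theta_i+R/4|\leq\Delta_i/2$, the distance from $y_j$ to $\Delta_i\Z$ equals $|4^j\theta_i+R/4|$. If this distance is at most $c$, then $-4^j\theta_i\in(R/8,3R/8)$. For each $i$ this happens for at most one $j$. Hence some $y_j$ is at distance greater than $c$ from all the sets $\Delta_i\Z$.

By Lemma~\ref{covering}, this $y_j$ is within distance $c$ of a positive multiple of a mean index larger than $X$. Therefore
\[
X<y_j+c\leq4^{(r+1)^2}x_R+R.
\]
It follows that $\liminf_{T\to\infty}\cN(T)/\sqrt{\log T}\geq(\log4)^{-1/2}>1/2$. \qed

\subsection{Proof of Corollary~\ref{corGM}}

Let $W\subset T^*M$ be the domain bounded by the hypersurface. Choose a Riemannian metric whose unit disc bundle $D^*M$ contains $W$. Denote by $\Lambda^{\leq a}M\subset\Lambda M$ the space of free loops of length at most $a$. We use rational coefficients and twist the signs in symplectic homology by $w_2(M)$, as is allowed in~\cite{McL}. We need three known results.
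\begin{itemize}
\item For $a$ outside the length spectrum there are isomorphisms $SH_*^{\leq a}(D^*M)\simeq H_*(\Lambda^{\leq a}M)$, compatible with increasing $a$; see~\cite{AS,Ab,CHO}.
\item The continuation maps $SH_*^{\leq a}(D^*M)\to SH_*^{\leq a}(W)$ are compatible with increasing $a$. Since the two domains have the same completion, these maps give an isomorphism in the limit $a\to\infty$.
\item Since $M$ is simply connected, there is $C>0$ such that $H_l(\Lambda^{\leq Cl}M)\to H_l(\Lambda M)$ is onto for all $l\geq1$. This is Gromov's theorem~\cite{Gr}.
\end{itemize}
The length spectrum has measure zero, so we may assume that it contains none of the numbers $Cl$. It follows that $SH_l^{\leq Cl}(W)$ surjects onto $H_l(\Lambda M)$. By Lemma~\ref{betti} below, Theorem~\ref{growth} applies. A prime closed geodesic accounts for at most two simple Reeb orbits, which gives the last assertion. \qed

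\appendix

\section{Betti numbers of the free loop space}

Vigu\'e-Poirrier and Sullivan~\cite{VS} proved that the rational Betti numbers of $\Lambda M$ are unbounded under the hypothesis of Corollary~\ref{corGM}. We need the large Betti numbers to occur with bounded gaps. This also follows from their method, as we now verify.

\begin{lemma}\label{betti}
Let $M$ be as in Corollary~\ref{corGM}. There is an increasing sequence $l_i$ with bounded gaps such that $\dim H_{l_i}(\Lambda M;\Q)\to\infty$.
\end{lemma}

\begin{proof}
We take two facts from~\cite{VS}. First, the minimal model of $M$ has at least two generators of odd degree. Second, $H^*(\Lambda M;\Q)$ is the cohomology of the free graded commutative algebra $A$ on the generators $v$ of the minimal model and on further generators $\bar v$ of degree $|v|-1$. The differential extends that of the minimal model by $d\bar v=-\mathsf s(dv)$, where $\mathsf s$ is the derivation with $\mathsf sv=\bar v$ and $\mathsf s\bar v=0$. By minimality, the image of $d$ lies in the ideal generated by the unbarred generators.

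Order the generators of the minimal model by degree. Let $y_1,y_2$ be the first two odd ones, and let $x_1,\dots,x_r$ be the even ones that precede $y_2$. Minimality and $y_1^2=0$ give $dx_j\in(x_1,\dots,x_{j-1})$. By parity, $dy_1$ and $dy_2$ are polynomials in the $x_j$, with no terms of degree less than two.

Put $A_j=A/(x_1,\dots,x_j)$. Multiplication by $x_j$ is an injective chain map on $A_{j-1}$ with cokernel $A_j$. So
\[
\dim H^l(A_j)\leq\dim H^l(A_{j-1})+\dim H^{l+1-|x_j|}(A_{j-1}).
\]
In $A_r$ the elements $\bar y_1$ and $\bar y_2$ are cocycles of positive even degree. The monomials $\bar y_1^a\bar y_2^b$ are linearly independent in cohomology, by the remark on the image of $d$. With $e=|\bar y_1||\bar y_2|$ we get $\dim H^{ke}(A_r)\geq k+1$. Hence, for each $k$, there is $l\in[ke-\sum_j|x_j|,\,ke]$ with $\dim H^l(A)\geq2^{-r}(k+1)$. Letting $k$ run through the multiples of a large integer gives the sequence $l_i$.
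\end{proof}

\end{document}
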